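\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title{\bf One-dimensional hyperbolic systems with dissipative boundary conditions: exact stability thresholds, decay rates, and nonlinear instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which boundary conditions stabilize a one-dimensional hyperbolic system whose speeds are not exactly constant. The quasilinear system $u_t+F(u)u_x=0$, $u(t,0)=G(u(t,1))$, is known to be exponentially stable in $W^{2,p}$ when $\rho_p(G'(0))<1$, where $\rho_p$ is the $\ell^p$ operator norm minimized over diagonal scalings. We prove the converse for every matrix $K$ and every $p\in[1,+\infty]$: if $\rho_p(K)\geq1$, then exponential stability fails for $G=K$ and some smooth $F$ arbitrarily close to a prescribed constant. In particular, the Hale--Silkowski condition, which characterizes robust stability of the linearized system, does not imply stability in $H^2$. We give a counterexample with six equations, the smallest possible number, and another one with an affine $F$. For transport systems with set-valued boundary conditions, we show that the same threshold is exact in $L^p$ and we compute the optimal decay rate. The main step is to show that arbitrarily small smooth variations of the travel times can imitate arbitrary permutations of a train of pulses, although they preserve its order.
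\end{abstract}

\tableofcontents

\section{Introduction}

We consider two models of wave propagation on $[0,1]$, with an unknown $u$ taking values in $\R^n$. The first one has a set-valued boundary condition:
\begin{equation}\label{eq:lin}
\left\{
\begin{aligned}
&u_t+A(t,x)u_x=0, &\qquad& (t,x)\in\R_+\times[0,1],\\
&u(t,0)\in\{Ku(t,1)\mid K\in\K\}, && t\in\R_+.
\end{aligned}
\right.
\end{equation}
Here $A=\diag(a_1,\dots,a_n)$ has positive entries and $\K$ is a nonempty compact set of real $n\times n$ matrices, which can describe switching, uncertain, or sector-bounded dampers. The second model is quasilinear:
\begin{equation}\label{eq:quasi}
\left\{
\begin{aligned}
&u_t+F(u)u_x=0, &\qquad& (t,x)\in\R_+\times[0,1],\\
&u(t,0)=G(u(t,1)), && t\in\R_+.
\end{aligned}
\right.
\end{equation}
Here $F$ and $G$ are smooth, $G(0)=0$, and $F(0)$ is diagonal with distinct positive entries. Both models are viewed as perturbations of a system with constant speeds $\Lambda=\diag(1/r_1,\dots,1/r_n)$, so that $r_i>0$ is the travel time of the $i$-th wave. Networks of strings, canals, and pipes lead to systems of this kind, see \cite{BC}.

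\subsection{Existing results}

For a single string, Chitour, Marx, and Mazanti \cite{CMM} reduce set-valued boundary damping to the iteration of a scalar set-valued map. They obtain necessary and sufficient stability conditions and optimal decay rates in $L^p$-type spaces, and their criterion for exponential stability does not depend on $p$. With several waves, interference at the boundary makes the problem sensitive to the travel times. The known conditions involve the numbers
\begin{equation}\label{eq:rho}
\rho_0(K)=\max_{\vartheta\in\R^n}\rho\bigl(\diag(e^{\mathrm i\vartheta_1},\dots,e^{\mathrm i\vartheta_n})K\bigr),
\qquad
\rho_p(\K)=\inf_\Delta\max_{K\in\K}\|\Delta K\Delta^{-1}\|_p,
\end{equation}
where $\rho$ is the spectral radius, $p\in[1,+\infty]$, and $\Delta$ ranges over the diagonal matrices with positive diagonal entries. We write $\rho_p(K)$ for $\rho_p(\{K\})$.

For constant speeds and $\K=\{K\}$, the Hale--Silkowski criterion \cite[Chapter~9]{HV} says that exponential stability holds for all travel times near given ones if and only if $\rho_0(K)<1$. Chitour, Mazanti, and Sigalotti \cite{CMS} extended this criterion to switching boundary conditions, still with constant speeds.

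For \eqref{eq:quasi}, work going back to Greenberg and Li \cite{GL} shows that $\rho_\infty(G'(0))<1$ implies exponential stability in $C^1$, see \cite{Li}. Coron, Bastin, and d'Andr\'ea-Novel \cite{CBN} proved that $\rho_2(G'(0))<1$ implies exponential stability in $H^2$. They also showed, with a proof due to Voisin, that $\rho_0=\rho_2$ when $n\leq5$ and that $\rho_0<\rho_2$ can occur when $n\geq6$. Coron and Nguyen \cite{CN} proved that $\rho_p(G'(0))<1$ implies exponential stability in $W^{2,p}$. They further constructed particular systems with $\rho_2<1$, and $\rho_\infty$ arbitrarily close to $1$, which are not exponentially stable in $C^m$. This is the result closest to ours.

To our knowledge, the following questions have remained open. $(Q1)$ Does $\rho_0(G'(0))<1$ imply exponential stability of \eqref{eq:quasi} in $H^2$? $(Q2)$ For a given matrix and a given $p$, can the condition $\rho_p<1$ be weakened? $(Q3)$ What is the best decay rate that survives small variations of the speeds?

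There is a parallel theory in robust control, where $\rho_0$ is the structured singular value and $\rho_2$ is its scaled upper bound \cite{PD}. The upper bound is known to be exact when each channel may be perturbed by an arbitrary time-varying contraction of $\ell^2$ \cite{BFT,Meg,Sh}; see \cite{PT} for slowly varying perturbations. These results do not apply here, because a change of speed can only reparametrize a signal by an increasing map which is close to a translation.

\subsection{Discrete-time dynamical system}

As in \cite{CMM,CN}, we follow the waves along characteristics and study the resulting difference equation. For solutions made of finitely many narrow pulses, this equation is a finite-dimensional discrete-time system. At each step, the pulses of each channel are displaced, and then the channels are mixed by a matrix.

If the pulses could be permuted freely, a duality argument would produce growth whenever $\rho_p>1$. To imitate permutations, we place many copies of the pulses at the points of a box of $\Z^h$, each copy being arranged in its own order. The box is embedded in the time axis with widely separated scales. Shifting each coordinate by an amount that depends only on the coarser ones is then a small smooth change of time. We show that such a shift acts on most copies as any prescribed permutation.

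\subsection{Main results}

Corollary~\ref{cor:main} answers $(Q2)$. For every $K$ and $p$, the condition $\rho_p(K)<1$ is \emph{necessary and sufficient} for \eqref{eq:quasi} to be exponentially stable in $W^{2,p}$ for all $F$ and all $G$ with $G'(0)=K$. Necessity already holds for linear $G$ and for decoupled scalar conservation laws whose speeds are arbitrarily close to prescribed constants. When $\rho_0(K)<1<\rho_p(K)$, Theorem~\ref{thm:quasi} gives more than a failure of exponential decay: arbitrarily small smooth data produce arbitrarily large norms.

The answer to $(Q1)$ is therefore negative for every $n\geq6$ (Corollary~\ref{cor:H2}). The instability is not an artifact of a specially designed nonlinearity: Theorem~\ref{thm:fixed} produces it for Burgers equations coupled with linear transport equations.

Theorem~\ref{thm:lin} answers $(Q3)$ for \eqref{eq:lin}. The optimal exponent in $L^p$ is the root $\sigma$ of
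\[
\rho_p\bigl(\diag(e^{-\sigma r_1},\dots,e^{-\sigma r_n})\K\bigr)=1.
\]
In particular, for finite $p$, the classical weighted $L^p$ Lyapunov functions detect every robustly stable system.

\subsection{Structure of the paper}

Section~\ref{sec:model} introduces the difference equation and pulse trains. Section~\ref{sec:ampl} contains the amplification result on which everything else rests. It is applied to \eqref{eq:lin} in Section~\ref{sec:lin} and to \eqref{eq:quasi} in Section~\ref{sec:quasi}. Section~\ref{sec:app} treats the $H^2$ problem and a network of strings. Two technical lemmas are proved in the appendix.

\subsection{Notations}

We write $\N^*=\{1,2,\dots\}$, $k^+=\max(k,0)$, $R=\diag(r_1,\dots,r_n)$, and $\bar r=\max_ir_i$. The symbol $\|\cdot\|_p$ denotes real $\ell^p$ and $L^p$ norms and the associated operator norms, and $1/p=0$ if $p=+\infty$. The $C^m$ norm is the largest supremum norm of the components and their derivatives up to order $m$. A bijection $\pi$ of a set acts on functions by $(\pi_*f)(\pi(s))=f(s)$. We say that $r$ has \emph{distinct subset sums} if the $2^n$ numbers $\sum_{i\in J}r_i$, $J\subset\{1,\dots,n\}$, are pairwise distinct.

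\section{Description of the model}\label{sec:model}

\subsection{Equivalent difference equation}

Let the speeds $a_i$ be bounded in $C^1$ and bounded below by a positive constant. A \emph{solution} of \eqref{eq:lin} in $L^p$ is a measurable function $u$ such that $u(0,\cdot)\in L^p(0,1)$, each $u_i$ is constant along the curves $\dot x=a_i(t,x)$, and $u(t,0)=K(t)u(t,1)$ a.e.\ for some measurable $K:\R_+\to\K$. The initial condition and $K(\cdot)$ determine a unique solution, by the method of steps.

Let $d_1,\dots,d_n$ be smooth functions on $\R$ which vanish on $\R_-$ and satisfy $\|d_i\|_{C^1}\leq\frac12\min(1,r_i)$. For each $i$, the segments
\begin{equation}\label{eq:seg}
x\longmapsto\bigl(\tau+x(r_i+d_i(\tau)),\,x\bigr),\qquad \tau\in\R,
\end{equation}
foliate $\R\times[0,1]$. They are the characteristics of the speed $a_i$ which equals $1/(r_i+d_i(\tau))$ on the segment indexed by $\tau$. This speed is smooth, and it tends to $1/r_i$ in $C^m$ when $d_i\to0$ in $C^m$, for $m\geq1$. Let $\xi_i(\tau)$ be the value of $u_i$ on the segment \eqref{eq:seg}. Then \eqref{eq:lin} is equivalent to
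\begin{equation}\label{eq:diff}
\xi(t)=K(t)y(t)\quad(t\geq0),\qquad y_i(\phi_i(\tau))=\xi_i(\tau),\qquad \phi_i(\tau)=\tau+r_i+d_i(\tau).
\end{equation}
The initial condition is encoded by the restrictions of the $\xi_i$ to $[-r_i,0]$.

\subsection{Thresholds and critical exponents}

Define the \emph{critical exponent}
\[
\sigma_p(\K,r)=\sup\{\sigma\in\R\mid\rho_p(e^{-\sigma R}\K)>1\}\in[-\infty,+\infty).
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\rho_p(\K)=0$, then $\sigma_p(\K,r)=-\infty$. Otherwise, $\sigma\mapsto\rho_p(e^{-\sigma R}\K)$ is continuous and strictly decreasing, and it equals $1$ at $\sigma_p(\K,r)$. In that case $\sigma_p(\K,r)$ is continuous in $r$ and has the sign of $\rho_p(\K)-1$.
\item[(b)] One has $\rho_q(\K)\geq n^{-1/q}\rho_\infty(\K)$ for $q\in[1,+\infty)$.
\item[(c)] If $K$ is block triangular, each of $\rho_0(K)$, $\rho_p(K)$, and $\sigma_p(K,r)$ is the maximum of the corresponding quantities for the diagonal blocks.
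\end{enumerate}
\end{lemma}

\begin{proof}
For a positive diagonal matrix $D$, the number $\rho_p(D\K)$ lies between $\rho_p(\K)\min_iD_{ii}$ and $\rho_p(\K)\max_iD_{ii}$. This gives (a). Item (b) follows from $\|M\|_\infty\leq n^{1/q}\|M\|_q$. In (c), the claim on $\rho_0$ is clear. The other two follow because a principal submatrix has no larger norm than the whole matrix, and a diagonal scaling makes the off-diagonal blocks arbitrarily small.
\end{proof}

\subsection{Pulse trains}

Until the end of Section~\ref{sec:ampl}, the $r_i$ are positive integers. Rational travel times reduce to this case by a change of the time unit.

\begin{definition}\label{def:train}
Let $T\in\N^*$ and let $I\subset(0,1)$ be an open interval. A \emph{pulse train} over $I$ with horizon $T$ consists of:
\begin{itemize}
\item functions $d_i\in C_c^\infty(\{0,\dots,T-1\}+I)$ with $\|d_i\|_{C^1}\leq\frac12$;
\item a finite set $P\subset\Z+I$ such that each $d_i$ is constant near each point of $P$, and $\phi_i(\tau)\in P$ whenever $\tau\in P$ and $\tau<T$;
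\item a map $K:[0,T]\to\K$ and functions $c_i:\R\to\R$ vanishing outside $P\cap(-r_i,T)$, such that $\xi=c$ satisfies \eqref{eq:diff} at every $t\in[0,T]$.
\end{itemize}
We denote by $[c]_k$ the $\ell^p$ norm of the family $(c_i(\tau))$ indexed by $1\leq i\leq n$ and $k-r_i<\tau<k$.
\end{definition}

We call the intervals $k+I$, $k\in\Z$, the \emph{windows}. Note that $\phi_i$ maps $k+I$ onto $k+r_i+I$. Fix once and for all a nonzero $b\in C_c^\infty(-1,1)$.

\begin{lemma}\label{lem:thick}
For a given pulse train and $N$ large enough, the functions
\[
v_i^N(t)=\sum_{\tau\in P}c_i(\tau)\,b(N(t-\tau))
\]
are supported in the windows and satisfy \eqref{eq:diff} on $[0,T]$ for a piecewise constant map with values in $\K$. For $m\geq0$ and $k\in\{0,T\}$, the associated solution $u^N$ of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:thick}
C^{-1}N^{m-1/p}[c]_k\leq\|u^N(k,\cdot)\|_{W^{m,p}}\leq CN^{m-1/p}[c]_k,
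\end{equation}
where $C$ depends only on $r$, $m$, $p$, and $b$.
\end{lemma}

\begin{proof}
For large $N$, the intervals of radius $1/N$ centered at the points of $P$ are disjoint and contained in the windows, and every $\phi_i$ is a translation on each of them. Freezing $K(\cdot)$ on these intervals gives \eqref{eq:diff}. The function $u_i^N(k,\cdot)$ is the sum, over $\tau\in P\cap(k-r_i,k)$, of the bumps
\[
x\longmapsto c_i(\tau)\,b\bigl(N(k-\tau-x(r_i+d_i(\tau)))\bigr).
\]
Their supports are disjoint and contained in $(0,1)$, and \eqref{eq:thick} follows by scaling.
\end{proof}

\section{Amplification of pulse trains}\label{sec:ampl}

\subsection{Rearrangements}

The separation argument which opens the next proof is the one used in robust control \cite{Meg,Sh}. We then turn its conclusion, an inequality between $p$-th moments, into a pointwise comparison.

\begin{lemma}\label{lem:rearr}
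Let $p\in[1,+\infty)$, $\rho_p(\K)>1$, and $\eps>0$. There exist a finite set $S$, a map $K:S\to\K$, a nonzero $\eta:S\to\R^n$, permutations $\pi_i$ of $S$, and functions $D_i:S\to[-1,1]$ such that
\[
\bigl\|D_i\,(\pi_i)_*(K\eta)_i-\eta_i\bigr\|_p\leq\eps\|\eta\|_p,\qquad 1\leq i\leq n.
\]
Here $K\eta$ is the pointwise product $s\mapsto K(s)\eta(s)$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(1,\rho_p(\K))$. Let $\mathcal C\subset\R^n$ be the convex hull of the vectors
\[
\bigl(|(Ky)_i|^p-\gamma^p|y_i|^p\bigr)_{1\leq i\leq n},\qquad K\in\K,\quad\|y\|_p=1.
\]
It is compact. Suppose that it does not meet $\R_+^n$. Then some $w\in\R_+^n$ satisfies $w\cdot v<0$ for all $v\in\mathcal C$, and by compactness we may take all $w_i$ positive. With $\Delta=\diag(w_i^{1/p})$ we get $\|\Delta K\Delta^{-1}\|_p\leq\gamma$ for all $K\in\K$, a contradiction. So $\mathcal C$ meets $\R_+^n$. By homogeneity, there are $K_1,\dots,K_L\in\K$ and $y^1,\dots,y^L\in\R^n$, not all zero, such that the vectors $x^l=K_ly^l$ satisfy
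\[
\sum_l|x_i^l|^p\geq\gamma^pY_i,\qquad Y_i:=\sum_l|y_i^l|^p,\qquad 1\leq i\leq n.
\]

For $J\in\N^*$, put $S=\{1,\dots,L\}\times\{1,\dots,J\}$, $K(l,j)=K_l$, and $\eta(l,j)=j^{-1/p}y^l$. Then $\|\eta\|_p\to+\infty$ as $J\to+\infty$. It therefore suffices to bound the errors independently of $J$.

Fix $i$. If $Y_i=0$, take $D_i=0$. Otherwise let $t_J=J^{-1/p}\max_l|x_i^l|$ and choose $t_*>0$ with $(\gamma^p-1)Y_it_*^{-p}\geq L$. For $t_J\leq t\leq t_*$,
\[
\#\{|(K\eta)_i|\geq t\}=\sum_l\bigl\lfloor|x_i^l|^pt^{-p}\bigr\rfloor\geq\gamma^pY_it^{-p}-L\geq Y_it^{-p}\geq\#\{|\eta_i|\geq t\}.
\]
Let $S_i=\{t_J\leq|\eta_i|\leq t_*\}$. Match the point of $S_i$ carrying the $q$-th largest value of $|\eta_i|$ with the point of $S$ carrying the $q$-th largest value of $|(K\eta)_i|$, and extend this matching to a permutation $\pi_i$. By the last display, $|(\pi_i)_*(K\eta)_i|\geq|\eta_i|$ on $S_i$. Hence we can choose $D_i$, vanishing outside $S_i$, such that the error is $-\eta_i\mathbf 1_{S\setminus S_i}$.

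The number of points where $|\eta_i|>t_*$ is bounded independently of $J$, and so is their contribution to the error. The points where $|\eta_i|<t_J$ contribute at most $LJt_J^p=L\max_l|x_i^l|^p$ to its $p$-th power.
\end{proof}

\subsection{Permutations and triangular shifts}

A \emph{triangular shift} of $\Z^h$ is a map $\psi$ of the form
\[
\psi(z)_j=z_j+f_j(z_1,\dots,z_{j-1}),\qquad f_j\text{ with values in }\{0,1\}.
\]
Every triangular shift is a bijection. The next proof is a coupling of two random products of transpositions, in the spirit of the couplings used for card shuffles and in the theory of filtrations \cite{Ver}.

\begin{lemma}\label{lem:coupling}
Let $S$ be a finite set with $|S|\geq2$ and let $\eps>0$. There exist $h\in\N^*$, a map $g$ from $\Z^h$ to the permutations of $S$, and a $(2\Z)^h$-periodic set $\mathcal G\subset\Z^h$ of density at least $1-\eps$ with the following property. For every permutation $\pi$ of $S$, there is a triangular shift $\psi$ such that
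\[
g(\psi(z))=\pi\,g(z)\qquad\text{for all }z\in\mathcal G.
\]
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_h$ consist of $H$ consecutive blocks, each of which lists all the transpositions of $S$. Put $g(z)=\omega_1^{z_1}\cdots\omega_h^{z_h}$. Let $\mathcal G$ be the set of $z$ for which at least $|S|-1$ blocks have only even exponents $z_j$. Its density tends to $1$ as $H\to+\infty$.

Let $|\gamma|$ be the least number of transpositions whose product is the permutation $\gamma$. This length is invariant under conjugation and is at most $|S|-1$. Given $\pi$ and $z$, set $\gamma_0=\pi$ and define inductively
\[
f_j=\begin{cases}1&\text{if }|\omega_j\gamma_{j-1}|<|\gamma_{j-1}|,\\0&\text{otherwise,}\end{cases}
\qquad
\gamma_j=\omega_j^{z_j}\bigl(\omega_j^{f_j}\gamma_{j-1}\bigr)\omega_j^{z_j}.
\]
Then $f_j$ depends only on $z_1,\dots,z_{j-1}$, so the $f_j$ define a triangular shift $\psi$. Moreover,
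\[
\gamma_h=g(\psi(z))^{-1}\pi g(z),\qquad|\gamma_j|\leq|\gamma_{j-1}|-f_j.
\]
Consider a block with only even exponents. Within it, $\gamma_j$ does not change as long as $f_j=0$. Every permutation other than the identity is shortened by some transposition, so the length decreases during this block unless it is already zero. Hence $\gamma_h$ is the identity for $z\in\mathcal G$.
\end{proof}

\subsection{Amplification by small changes of the travel times}

\begin{proposition}\label{prop:ampl}
Let $p\in[1,+\infty]$, $r\in(\N^*)^n$, and $\sigma<\sigma_p(\K,r)$. For all $T,m\in\N^*$, every open interval $I\subset(0,1)$, and every $\delta>0$, there is a pulse train over $I$ with horizon $T$ such that
\[
\|d\|_{C^m}\leq\delta,\qquad [c]_T\geq\tfrac14e^{\sigma T}[c]_0>0.
\]
\end{proposition}

\begin{proof}
Let $S$ be a countable set, let $K:S\to\K$, and let $U_{i,k}$ be contractions of $\ell^p(S)$, with $U_{i,k}=\Id$ for $k<0$. We consider the recursion
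\begin{equation}\label{eq:rec}
c(k)=Ky(k)\quad(0\leq k<T),\qquad y_i(k+r_i)=U_{i,k}\,c_i(k)\quad(-r_i\leq k<T)
\end{equation}
for functions $c_i(k),y_i(k)\in\ell^p(S)$. Its \emph{state} at time $k$ is the family of the $c_i(l)$ with $k-r_i\leq l<k$, and $[c]_k$ denotes the $\ell^p$ norm of this family. The constants $C$ below depend only on $\K,r,p,\sigma,T$, and not on $S$. In Steps 1--3 we assume $p<+\infty$.

\emph{Step 1: weighted permutations.} Apply Lemma~\ref{lem:rearr} to $e^{-\sigma R}\K$. This gives $S$, $K:S\to\K$, $\eta\neq0$, and contractions $U_i=D_i(\pi_i)_*$ such that
\[
\|e^{-\sigma r_i}U_i(K\eta)_i-\eta_i\|_p\leq\eps\|\eta\|_p.
\]
Take $U_{i,k}=U_i$ for $k\geq0$, and $c_i(k)=e^{\sigma(k+r_i)}\eta_i$ for $-r_i\leq k<0$. Then $[c]_0\geq\|\eta\|_p$, and induction on $k$ gives
\[
\|y_i(k)-e^{\sigma k}\eta_i\|_p\leq C\eps\|\eta\|_p,\qquad 0\leq k<T+r_i.
\]
Since $\|c_i(k)\|_p\geq\|y_i(k+r_i)\|_p$, we get $[c]_T\geq(e^{\sigma T}-C\eps)[c]_0$. For small $\eps$,
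\begin{equation}\label{eq:34}
[c]_T\geq\tfrac34e^{\sigma T}[c]_0.
\end{equation}

\emph{Step 2: permutations.} Allow the weights to depend on time, so that $U_{i,k}=D_{i,k}(\pi_i)_*$. The state at time $T$ is an affine function of each single number $D_{i,k}(s)$, because $U_{i,k}$ is used only once in \eqref{eq:rec}. Its norm is therefore convex in that number. So we can replace these numbers one at a time by $1$ or $-1$ and keep \eqref{eq:34}.

Now replace $S$ by $S\times\{-1,1\}$, each function $f$ by $(s,e)\mapsto ef(s)$, and $K$ by $(s,e)\mapsto K(s)$. On such odd functions, a signed permutation of the old set acts as a permutation of the new one. We may thus assume that \eqref{eq:34} holds with $U_{i,k}=(\pi_{i,k})_*$, where the $\pi_{i,k}$ are permutations of a finite set $S$ with $|S|\geq2$.

\emph{Step 3: triangular shifts.} Apply Lemma~\ref{lem:coupling} to $S$ with a new small $\eps$, and let $\psi_{i,k}$ be the shift associated with $\pi_{i,k}$. For even $M$, put $B=\{0,\dots,M-1\}^h$ and define an isometry $E:\ell^p(S)\to\ell^p(\Z^h\times S)$ by
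\[
(Ef)(z,s)=M^{-h/p}\,\mathbf 1_B(z)\,f(g(z)s).
\]
Let the shifts act on the variable $z$. Consider a pair $(\pi,\psi)=(\pi_{i,k},\psi_{i,k})$. If $z\in\mathcal G\cap B$ and $\psi(z)\in B$, then
\[
(E\pi_*f)(\psi(z),s)=M^{-h/p}(\pi_*f)(\pi g(z)s)=(Ef)(z,s)=(\psi_*Ef)(\psi(z),s).
\]
There are at least $(1-\eps-h/M)M^h$ such points $z$. Each of the functions $E\pi_*f$ and $\psi_*Ef$ is carried by $M^h$ fibers $\{z\}\times S$, with the same norm on each fiber. Hence
\begin{equation}\label{eq:inter}
\|\psi_*Ef-E\pi_*f\|_p\leq2(\eps+h/M)^{1/p}\|f\|_p.
\end{equation}
Put $\widetilde K(z,s)=K(g(z)s)$, so that $\widetilde KE=EK$. Let $\widetilde c$ solve \eqref{eq:rec} on $\Z^h\times S$ with $\widetilde K$, the operators $(\psi_{i,k})_*$, and the image under $E$ of the previous initial state. By \eqref{eq:inter} and induction,
\[
\|\widetilde c_i(k)-Ec_i(k)\|_p\leq C(\eps+h/M)^{1/p}[c]_0.
\]
Choosing $\eps$ small and then $M$ large, we obtain $[\widetilde c\,]_T\geq\frac12e^{\sigma T}[\widetilde c\,]_0>0$.

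\emph{Step 4: the case $p=+\infty$.} Fix $\sigma'\in(\sigma,\sigma_\infty(\K,r))$. By Lemma~\ref{lem:basic}, $\sigma'<\sigma_q(\K,r)$ for all large finite $q$. Apply Steps 1--3 with $q$ and $\sigma'$. Let $\mathcal A$ be the finite matrix which maps initial states supported in $B\times S$ to states at time $T$. Then $\|\mathcal A\|_q\geq\frac12e^{\sigma'T}$. Also $\|\mathcal A\|_1\leq C_1^T$, with $C_1=1+\max_{K\in\K}\|K\|_1$. Schur's inequality $\|\mathcal A\|_q\leq\|\mathcal A\|_1^{1/q}\|\mathcal A\|_\infty^{1-1/q}$ gives $\|\mathcal A\|_\infty\geq\frac14e^{\sigma T}$ when $q$ is large.

For every $p$, we now have a solution of \eqref{eq:rec} on $\Z^h\times S$, driven by triangular shifts, with $[\widetilde c\,]_T\geq\frac14e^{\sigma T}[\widetilde c\,]_0>0$. The function $\widetilde c_i(k)$ is supported in $\{0,\dots,M+k^+\}^h\times S$.

\emph{Step 5: embedding in the time axis.} Identify $S$ with $\{1,\dots,|S|\}$ and put $Q=M+T+\bar r+|S|$. Choose $t_0$ and $\ell_0>0$ with $[t_0-\ell_0,t_0+\ell_0]\subset I$. Let $\ell_1,\dots,\ell_{h+1}>0$ satisfy $\ell_j\leq\ell_{j-1}/(16Q)$. For $z\in\{0,\dots,Q\}^h$ and $s\in S$, define
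\[
X_j(z)=t_0+\sum_{l\leq j}z_l\ell_l\quad(0\leq j\leq h),\qquad X(z,s)=X_h(z)+s\,\ell_{h+1}.
\]
We have $|X(z,s)-X_j(z)|\leq\ell_j/8$, and distinct prefixes $(z_1,\dots,z_j)$ give points $X_j(z)$ at distance at least $7\ell_j/8$. In particular, $X$ is injective.

Fix $\chi\in C_c^\infty(-\frac38,\frac38)$ equal to $1$ on $[-\frac14,\frac14]$. Let $f_j^{i,k}$ be the functions which define $\psi_{i,k}$. For $0\leq k<T$ and $t\in[0,1]$, set
\[
d_i(k+t)=\sum_{j=1}^h\ell_j\sum_{0\leq z_1,\dots,z_{j-1}\leq Q}f_j^{i,k}(z_1,\dots,z_{j-1})\,\chi\!\left(\frac{t-X_{j-1}(z)}{\ell_{j-1}}\right),
\]
and set $d_i=0$ outside $[0,T]$. For fixed $j$, the terms of the inner sum have disjoint supports, contained in $I$. Hence
\[
\|d_i\|_{C^m}\leq\|\chi\|_{C^m}\sum_{j=1}^h\ell_j\,\ell_{j-1}^{-m},
\]
which is at most $\min(\delta,\frac12)$ if $\ell_1,\ell_2,\dots$ are chosen successively small enough.

Near $k+X(z,s)$, the function $d_i$ is constant and equal to $\sum_j\ell_jf_j^{i,k}(z_1,\dots,z_{j-1})$. For $0\leq k<T$ and $z\in\{0,\dots,M+k\}^h$, it follows that
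\[
\phi_i\bigl(k+X(z,s)\bigr)=k+r_i+X(\psi_{i,k}(z),s).
\]
Let $P$ be the set of points $k+X(z,s)$ with $-\bar r\leq k<T+\bar r$, $z\in\{0,\dots,M+k^+\}^h$, and $s\in S$. At these points put $c_i(k+X(z,s))=\widetilde c_i(k)(z,s)$ for $-r_i\leq k<T$, and $K(k+X(z,s))=\widetilde K(z,s)$ for $0\leq k<T$. Elsewhere put $c_i=0$ and give $K(\cdot)$ any fixed value in $\K$. Then \eqref{eq:rec} becomes \eqref{eq:diff}, and we have the required pulse train.
\end{proof}

\section{Asymptotic behavior with set-valued boundary conditions}\label{sec:lin}

\begin{theorem}\label{thm:lin}
Let $p\in[1,+\infty]$, let $\K$ be a nonempty compact set of matrices, and let $r\in(0,+\infty)^n$.
\begin{enumerate}
\item[(a)] Let $\sigma>\sigma_p(\K,r)$. There exist $\eps,C>0$ such that, whenever $\|A-\Lambda\|_{C^1}\leq\eps$, every solution of \eqref{eq:lin} satisfies $\|u(t,\cdot)\|_p\leq Ce^{\sigma t}\|u(0,\cdot)\|_p$ for all $t\geq0$.
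\item[(b)] Let $\sigma<\sigma_p(\K,r)$, or let $\sigma=0$ and $\rho_p(\K)=1$. For all $m\in\N^*$ and $\eps>0$, there exist a smooth diagonal $A$ with $\|A-\Lambda\|_{C^m}\leq\eps$ and a solution of \eqref{eq:lin} in $L^p$ such that
\[
\limsup_{t\to+\infty}\frac1t\ln\|u(t,\cdot)\|_p\geq\sigma.
\]
\end{enumerate}
In particular, \eqref{eq:lin} is exponentially stable in $L^p$ for all smooth diagonal $A$ in some $C^m$ neighborhood of $\Lambda$ if and only if $\rho_p(\K)<1$.
\end{theorem}

\begin{proof}
Item (a) is the classical Lyapunov argument, see \cite{BC}. Choose $\sigma'\in(\sigma_p(\K,r),\sigma)$ and $\Delta=\diag(\delta_i)$ such that $\max_{K\in\K}\|\Delta e^{-\sigma'R}K\Delta^{-1}\|_p<1$. Put $w_i(t,x)=\delta_ie^{\sigma'r_i(x-1)}u_i(t,x)$. Then
\[
\partial_tw_i+a_i\partial_xw_i=\sigma'r_ia_iw_i,\qquad\|w(t,0)\|_p\leq\kappa\|w(t,1)\|_p,
\]
with $\kappa<1$. For finite $p$, the function $V(t)=\sum_ir_i\int_0^1|w_i|^p\,dx$ satisfies
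\[
V'=\sum_i\Bigl(r_ia_i(t,0)|w_i(t,0)|^p-r_ia_i(t,1)|w_i(t,1)|^p\Bigr)+\sum_ir_i\int_0^1(p\sigma'r_ia_i+\partial_xa_i)|w_i|^p\,dx.
\]
Since $r_ia_i=1+O(\eps)$ and $\partial_xa_i=O(\eps)$, we get $V'\leq p\sigma V$ for small $\eps$. For $p=+\infty$ and small $\eps$, the quantity $e^{-\sigma t}|w_i|$ is nonincreasing along characteristics, and its maximum over $i$ does not increase at a reflection. This proves (a).

We turn to (b). By Lemma~\ref{lem:basic}(a), we can replace $r$ by an arbitrarily close rational vector for which $\sigma_p(\K,r)\geq\sigma$. After a change of the time unit, $r\in(\N^*)^n$. Choose a sequence $\sigma_j$ increasing strictly to $\sigma_p(\K,r)$, and a small $\delta>0$. For $j\geq1$, Proposition~\ref{prop:ampl} gives a pulse train over $I_j=(2^{-j-1},2^{-j})$, with horizon $j$ and exponent $\sigma_j$, such that $\|d^j\|_{C^{m+j}}\leq2^{-j}\delta$. The sum $d=\sum_jd^j$ is smooth. If $\delta$ is small, the speeds defined by \eqref{eq:seg} are as close to $\Lambda$ as required.

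The sets $\Z+I_j$ are disjoint and invariant under all the maps $\phi_i$. We may therefore define $K(\cdot)$ separately on each of them, following Lemma~\ref{lem:thick} up to time $j$ and using a fixed matrix at all other times. The $j$-th train then gives a solution $u^j$ of one and the same linear system, and for each $i$ the functions $u_i^j(t,\cdot)$ have disjoint supports. Normalize $\|u^j(0,\cdot)\|_p=j^{-2}$ and put $u=\sum_ju^j$. By \eqref{eq:thick} with $m=0$,
\[
\|u(j,\cdot)\|_p\geq\|u^j(j,\cdot)\|_p\geq C^{-1}j^{-2}e^{\sigma_jj},
\]
with $C$ independent of $j$. This proves (b). The last assertion follows from (a), (b), and Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{remark}
When $\K=\{K\}$, no switching is involved. If $\rho_0(K)<1<\rho_p(K)$, the system is exponentially stable for every choice of constant speeds, yet it is destabilized by arbitrarily small and slow variations of the speeds.
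\end{remark}

\section{Quasilinear systems}\label{sec:quasi}

We say that \eqref{eq:quasi} is \emph{exponentially stable in $W^{2,p}$} if there exist $\eps,C,\nu>0$ with the following property. Every initial condition with $W^{2,p}$ norm at most $\eps$ which satisfies the compatibility conditions of orders $0$ and $1$ generates a global classical solution, and
\[
\|u(t,\cdot)\|_{W^{2,p}}\leq Ce^{-\nu t}\|u(0,\cdot)\|_{W^{2,p}},\qquad t\geq0.
\]
The solutions constructed below are smooth and their initial conditions belong to $C_c^\infty(0,1)$, so all compatibility conditions hold.

We use speeds of the form $F(u)=\diag(1/L_i(u_i))$, with $L_i(0)=r_i$. The characteristics are then the segments \eqref{eq:seg} with $r_i+d_i(\tau)$ replaced by $L_i(\xi_i(\tau))$. As in \cite{CN}, the boundary condition $u(t,0)=Ku(t,1)+w(t)$ leads to the state-dependent difference equation
\begin{equation}\label{eq:state}
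\xi(t)=Ky(t)+w(t)\quad(t\geq0),\qquad y_i\bigl(\tau+L_i(\xi_i(\tau))\bigr)=\xi_i(\tau).
\end{equation}
We call the restriction of $\xi$ to $\R_-$ its \emph{history}. Lemma~\ref{lem:exist} in the appendix solves \eqref{eq:state} on any bounded time interval for small data.

\subsection{The exact stability threshold}

\begin{theorem}\label{thm:quasi}
Let $p\in[1,+\infty]$ and let $K$ satisfy $\rho_p(K)>0$. Assume that $r$ is rational, has distinct subset sums, and satisfies
\begin{equation}\label{eq:noper}
\det(\Id-e^{-sR}K)\neq0\qquad\text{for all }s\in\mathrm i\R.
\end{equation}
For all $m_0\in\N^*$ and $\eps>0$, there is a smooth $F(u)=\diag(\lambda_i(u_i))$, with $F(0)=\Lambda$ and $\|F-\Lambda\|_{C^{m_0}}\leq\eps$, which has the following property. For every integer $m>1/p$, System \eqref{eq:quasi} with $G=K$ has smooth solutions $u^j$ on intervals $[0,T_j]$, with $T_j\to+\infty$ and $u^j(0,\cdot)\in C_c^\infty(0,1)$, such that
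\[
\|u^j(0,\cdot)\|_{W^{m,p}}\to0,\qquad\liminf_{j\to+\infty}\frac1{T_j}\ln\|u^j(T_j,\cdot)\|_{W^{m,p}}\geq\sigma_p(K,r).
\]
\end{theorem}

Condition \eqref{eq:noper} holds for every $r$ when $\rho_0(K)<1$. The idea of the proof is to use a small background solution as a clock. The value of the background identifies the time at which a characteristic starts, so $L_i$ can be chosen to assign any prescribed travel time to that characteristic.

\begin{proof}
We may assume $r\in(\N^*)^n$. After reordering the indices, $K$ is block triangular with irreducible diagonal blocks. By Lemma~\ref{lem:basic}(c), one of these blocks has critical exponent $\sigma_p(K,r)>-\infty$. This block is nonzero and satisfies \eqref{eq:noper}. It suffices to treat this block, giving the other components constant speeds and zero initial conditions: those which can influence the block then remain zero, and the remaining ones solve linear equations with smooth inputs. So we assume that $K$ is irreducible and nonzero.

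Choose a sequence $\sigma_j$ increasing strictly to $\sigma_p(K,r)$. Fix $\beta\in C_c^\infty(0,1)$ with $\beta(\frac12)=1$ and $\beta'(\frac12)\neq0$. We construct $L_i=r_i+\sum_{j\geq1}\varrho_i^j$, where
\begin{equation}\label{eq:varrho}
\|\varrho_i^j\|_{C^{m_0+j}}\leq2^{-j}\eps_0,
\end{equation}
and $\eps_0\in(0,\frac12)$ is so small that the speeds $\lambda_i=1/L_i$ satisfy the required bound.

\emph{Step 1: construction of $\varrho^j$.} Put $T=j$. By Lemma~\ref{lem:labels}, there is a solution $\alpha$ of
\[
\alpha_i(k)=\sum_lK_{il}\,\alpha_l(k-r_l),\qquad k\geq0,
\]
such that, for each $i$, the numbers $\alpha_i(k)$, $-r_i\leq k<T$, are nonzero and pairwise distinct. Then $\xi_i^0(k+t)=\alpha_i(k)\beta(t)$, for $k\geq-r_i$ and $t\in[0,1]$, solves \eqref{eq:diff} with $d=0$. Extend it by zero to earlier times. Multiply $\alpha$ by a small positive constant, so that:
\begin{itemize}
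\item the history of $\xi^0$ has $C^j$ norm at most $1/j$, and is small enough for Lemma~\ref{lem:exist} to apply with horizon $T$ and $\Gamma=1$;
\item on $(-\infty,T]$, the function $\xi^0$ is bounded by half the distance from $0$ to the compact intervals $J_{i,k}$ constructed at the earlier stages.
\end{itemize}
Choose an open interval $I\ni\frac12$, with $\overline I\subset(0,1)$, such that $\beta'\neq0$ on $\overline I$ and, for each $i$, the intervals $\alpha_i(k)\beta(\overline I)$, $-r_i\leq k<T$, are pairwise disjoint and do not contain $0$.

Apply Proposition~\ref{prop:ampl} with $\K=\{K\}$, $\sigma_j$, $T$, $I$, and $\|d\|_{C^{m_0+j}}\leq\delta$. Let $\xi^d$ solve the linear equation \eqref{eq:diff} with this $d$ and the history of $\xi^0$. On each interval $[k,k+1]$ with $k<T$, the function $\xi_i^d$ is a fixed linear combination of components of the history composed with finitely many maps $\phi_l^{-1}$. Hence $\xi^d\to\xi^0$ in $C^{m_0+j}((-\infty,T])$ as $\delta\to0$.

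For small $\delta$, the function $\xi_i^d$ thus maps the closed windows $k+\overline I$, $-r_i\leq k<T$, diffeomorphically onto pairwise disjoint intervals $J_{i,k}$. These intervals avoid $0$ and the intervals of the earlier stages, and the inverse maps are bounded in $C^{m_0+j}$ independently of $\delta$. Define
\[
\varrho_i^j=d_i\circ\bigl(\xi_i^d|_{k+\overline I}\bigr)^{-1}\quad\text{on }J_{i,k},\qquad\varrho_i^j=0\quad\text{elsewhere}.
\]
This function is smooth because $d_i$ has compact support in the windows. It satisfies \eqref{eq:varrho} if $\delta$ is small enough.

After all stages, $L_i$ is smooth, $L_i(0)=r_i$, and $|L_i'|\leq1$. Since the intervals of different stages are disjoint, the objects of each stage satisfy
\begin{equation}\label{eq:clock}
L_i(\xi_i^d(\tau))=r_i+d_i(\tau)\qquad\text{for }\tau\in k+I,\quad-r_i\leq k<T.
\end{equation}

\emph{Step 2: the background solution.} Fix $j$ and keep the notation of stage $j$. Let $\bar\xi$ be the solution of \eqref{eq:state} given by Lemma~\ref{lem:exist}, with $w=0$ and the history of $\xi^0$. Let $\bar u$ be the associated solution of \eqref{eq:quasi}. For each $m$, we have $\|\bar u(0,\cdot)\|_{C^m}\to0$ as $j\to+\infty$.

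We claim that $\bar\xi_i=\xi_i^d$ on the windows $k+I$, $-r_i\leq k<T$. This is true for $k<0$. Let $k\geq0$ and suppose it true for the earlier windows. By \eqref{eq:clock}, the injective map $\tau\mapsto\tau+L_l(\bar\xi_l(\tau))$ coincides with $\phi_l$ on $k-r_l+I$, which it sends onto $k+I$. So \eqref{eq:state} and \eqref{eq:diff} produce the same function $y$ on $k+I$, and the claim follows.

\emph{Step 3: adding the pulses.} Let $\tau\in P\cap(-r_i,T)$. Since $d_i$ is constant near $\tau$, it follows from \eqref{eq:clock} that $L_i$ is constant near $\bar\xi_i(\tau)$. Take $v^N$ and $u^N$ from Lemma~\ref{lem:thick}. If $N$ is large and $\theta>0$ is small, then
\[
L_i(\bar\xi_i\pm\theta v_i^N)=L_i(\bar\xi_i)\qquad\text{on }(-\infty,T].
\]
Thus the pulses do not change any characteristic. They travel along the segments \eqref{eq:seg}, by Step 2. Consequently, both functions $\bar u\pm\theta u^N$ are exact smooth solutions of \eqref{eq:quasi} on $[0,T]$.

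Choose $\theta$ such that $\theta\|u^N(0,\cdot)\|_{W^{m,p}}=1/j$. By \eqref{eq:thick} and $m>1/p$, we have $\theta\to0$ as $N\to+\infty$, so this choice is allowed for large $N$. By the triangle inequality and \eqref{eq:thick}, one of the two solutions, which we call $u^j$, satisfies
\[
\|u^j(j,\cdot)\|_{W^{m,p}}\geq\theta\|u^N(j,\cdot)\|_{W^{m,p}}\geq C^{-1}j^{-1}e^{\sigma_jj},
\]
with $C$ independent of $j$. Its initial norm is at most $\|\bar u(0,\cdot)\|_{W^{m,p}}+1/j$, which tends to zero.
\end{proof}

\begin{corollary}\label{cor:main}
Let $K$ be a real $n\times n$ matrix and let $p\in[1,+\infty]$. Let $\Lambda$ be diagonal with distinct positive entries. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\rho_p(K)<1$.
\item[(b)] System \eqref{eq:quasi} is exponentially stable in $W^{2,p}$ for all smooth $F$ and $G$ such that $F(0)$ is diagonal with distinct positive entries, $G(0)=0$, and $G'(0)=K$.
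\item[(c)] There exist $m_0\in\N^*$ and $\eps>0$ such that \eqref{eq:quasi}, with $G=K$, is exponentially stable in $W^{2,p}$ for every smooth $F(u)=\diag(\lambda_i(u_i))$ with $\|F-\Lambda\|_{C^{m_0}}\leq\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (a)$\Rightarrow$(b) is the theorem of Coron and Nguyen \cite{CN}, proved earlier for $p=2$ in \cite{CBN}. Clearly (b) implies (c).

Suppose that $\rho_p(K)\geq1$. Choose a rational $r$ with distinct subset sums such that $R^{-1}$ is within $\eps/2$ of $\Lambda$. If \eqref{eq:noper} fails at some $s$, the system with $F=R^{-1}$ has a nonzero solution of the form $u_i=\operatorname{Re}(e^{s(t-r_ix)}\zeta_i)$, which does not decay. If \eqref{eq:noper} holds, Theorem~\ref{thm:quasi} applies with $m=2$ and $\sigma_p(K,r)\geq0$. Classical solutions are unique, so the solutions $u^j$ exclude every negative exponential rate. In both cases (c) fails.
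\end{proof}

\begin{remark}
Theorem~\ref{thm:quasi} also covers the $C^1$ norm, by taking $(m,p)=(1,\infty)$. Hence the condition $\rho_\infty(K)<1$ of \cite{Li} is necessary as well, in the sense of Corollary~\ref{cor:main}, for every matrix $K$.
\end{remark}

\subsection{Prescribed nonlinearities}

In Theorem~\ref{thm:quasi}, the nonlinearity is adapted to the solutions. We now fix it in advance. The required travel times are instead stored in auxiliary components, which are themselves exponentially stable.

\begin{theorem}\label{thm:fixed}
Let $p\in[1,+\infty]$, let $K_0$ be an $n\times n$ matrix with $\rho_p(K_0)>1$, and let $\kappa\in(0,1)$. Consider \eqref{eq:quasi} with $2n$ components and
\[
F(u)=\diag\bigl(\lambda_1(u_1),\dots,\lambda_n(u_n),\mu_1,\dots,\mu_n\bigr),\qquad G=\begin{pmatrix}K_0&\Id\\0&\kappa\Id\end{pmatrix}.
\]
Assume that each $\lambda_i$ is smooth, that $r_i=1/\lambda_i(0)\in\N^*$, that $\lambda_i'(0)\neq0$, and that each $\mu_i$ is a positive irrational number. For every integer $m>1+1/p$, there are smooth solutions $u^j$ on $[0,j]$, with $u^j(0,\cdot)\in C_c^\infty(0,1)$, such that
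\[
\|u^j(0,\cdot)\|_{W^{m,p}}\to0,\qquad\|u^j(j,\cdot)\|_{W^{m,p}}\to+\infty.
\]
\end{theorem}

\begin{proof}
The first $n$ components are governed by \eqref{eq:state}, with $K_0$, $L_i=1/\lambda_i$, and $w_i(t)=u_{n+i}(t,1)$. The function $w_i$ satisfies $w_i(t+1/\mu_i)=\kappa w_i(t)$. Through the initial condition, its restriction to $(0,1/\mu_i)$ can be any element of $C_c^\infty(0,1/\mu_i)$.

Fix $\sigma\in(0,\sigma_p(K_0,r))$ and put $T=j$. Since the $\mu_i$ are irrational, there is an open interval $I\ni\frac12$ such that, for each $i$, the intervals $k+\overline I$, $0\leq k<T$, project injectively modulo $1/\mu_i$ onto pairwise disjoint sets which avoid $0$. Take a pulse train from Proposition~\ref{prop:ampl}, over $I$ and with $\|d\|_{C^m}\leq\delta$. Since $L_i'(0)\neq0$, for small $\delta$ we can define
\[
e_i=L_i^{-1}(r_i+d_i),\qquad f=e-K_0\,(e_l\circ\phi_l^{-1})_{1\leq l\leq n},
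\]
using the local inverse of $L_i$ near $0$. On $[0,T]$, these functions have compact support in the windows, and they tend to zero in $C^m$ with $\delta$. By the choice of $I$, we can choose $w$, also tending to zero in $C^m$ with $\delta$, such that $w=f$ on the windows $k+I$, $0\leq k<T$.

For small $\delta$, Lemma~\ref{lem:exist} gives a solution $\bar\xi$ of \eqref{eq:state} with zero history. The associated solution $\bar u$ satisfies $\|\bar u(0,\cdot)\|_{W^{m,p}}\leq1/j$. The induction of Step 2 in the previous proof shows that $\bar\xi=e$ on the windows before time $T$. In particular, $\bar\xi_i$ is constant near each $\tau\in P\cap(-r_i,T)$, and the travel time there is $r_i+d_i(\tau)$.

Now add $\theta v^N$ to the history, where $\theta$ is defined by $\theta N^{m-1/p}[c]_0=1/j$. Since $m>1+1/p$, we have $\theta N\to0$ as $N\to+\infty$. We claim that, for large $N$, Equation \eqref{eq:state} has a solution on $(-\infty,T]$ of the form
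\[
\xi_i(t)=\bar\xi_i(t)+\theta\sum_{\tau\in P\cap(-r_i,T)}V_{i,\tau}(N(t-\tau)),\qquad V_{i,\tau}\in C_c^\infty(-1,1),
\]
where $V_{i,\tau}\to c_i(\tau)b$ in $C^m$ as $N\to+\infty$. Indeed, a profile $V$ emitted at $\tau$ in channel $i$ arrives at $\phi_i(\tau)\in P$ as $V\circ\Phi^{-1}$, where
\[
\Phi(s)=s+N\bigl[L_i(\bar\xi_i(\tau)+\theta V(s))-L_i(\bar\xi_i(\tau))\bigr].
\]
The map $\Phi$ is the identity outside the support of $V$, and $\Phi-\Id=O(\theta N)$ in $C^m$. All other characteristics are unchanged. The arriving profiles are then combined linearly by $K_0$. The claim follows by induction over the finite set $P$.

Let $u^j$ be the associated solution. The same computation applies at every position $x\in[0,1]$. Thus, after rescaling by $N$ and division by $\theta$, the bumps of $u^j-\bar u$ at times $0$ and $T$ converge in $C^m$ to those of Lemma~\ref{lem:thick}. Moreover, the corresponding component of $\bar u$ is constant near each bump. For large $N$ we obtain
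\[
\|u^j(0,\cdot)\|_{W^{m,p}}\leq\frac Cj,\qquad\|u^j(j,\cdot)\|_{W^{m,p}}\geq C^{-1}\theta N^{m-1/p}[c]_T\geq\frac{e^{\sigma j}}{4Cj},
\]
with $C$ independent of $j$.
\end{proof}

\begin{remark}
Our results characterize the boundary conditions which are stable for all nonlinearities. They do not decide the stability of each individual pair $(F,K)$ with $\rho_0(K)<1\leq\rho_p(K)$. Some such pairs are stable, for instance those with constant $F$.
\end{remark}

\section{Application to the \texorpdfstring{$H^2$}{H2} problem and to networks of strings}\label{sec:app}

Real $6\times6$ matrices with $\rho_0<\rho_2$ are known to exist \cite{CBN}. We include a short example for completeness. Let $(\mathbf e_a)_{a\in\Z/3\Z}$ be the canonical basis of $\R^3$. Let $U$ and $V$ be the $6\times3$ matrices whose rows, indexed by $(a,\pm)$, are
\[
U_{(a,\pm)}=\frac{\mathbf e_a}{\sqrt2},\qquad V_{(a,\pm)}=\frac{\mathbf e_{a+1}\pm\mathbf e_{a+2}}2,
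\]
and put $K_*=UV^{\mathsf T}$.

\begin{lemma}\label{lem:example}
One has $\rho_0(K_*)<1=\rho_2(K_*)$.
\end{lemma}

\begin{proof}
Since $U^{\mathsf T}U=V^{\mathsf T}V=\Id$, we have $\|K_*\|_2=1$ and $K_*V=U$. All rows of $U$ and $V$ have the same length, so $\Delta U$ and $\Delta V$ have the same Frobenius norm for every diagonal $\Delta$. The identity $\Delta U=(\Delta K_*\Delta^{-1})\Delta V$ then gives $\|\Delta K_*\Delta^{-1}\|_2\geq1$. Hence $\rho_2(K_*)=1$.

Clearly $\rho_0(K_*)\leq1$. If equality holds, some nonzero $z\in\mathbb C^6$ satisfies $|(K_*z)_i|=|z_i|$ for all $i$. Since $K_*$ preserves the norm of $z$, we have $z=V\zeta$ with $\zeta\in\mathbb C^3\setminus\{0\}$. Therefore
\[
2|\zeta_a|^2=|\zeta_{a+1}\pm\zeta_{a+2}|^2\qquad\text{for all $a$ and both signs.}
\]
These equations say that the three $\zeta_a$ have the same modulus and are pairwise orthogonal in the plane $\mathbb C$. This is impossible.
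\end{proof}

\begin{corollary}\label{cor:H2}
For every $n\geq6$, there is a strictly hyperbolic system \eqref{eq:quasi}, with smooth $F$ and linear $G=K$, such that $\rho_0(K)<1$ and smooth initial conditions arbitrarily small in $H^2$ produce solutions with arbitrarily large $H^2$ norm. For $n=12$, one can take $F$ affine. For $n\leq5$, the condition $\rho_0(G'(0))<1$ implies exponential stability in $H^2$.
\end{corollary}

\begin{proof}
Choose $\gamma>1$ with $\gamma\rho_0(K_*)<1$, and put $K_0=\gamma K_*$. For the first assertion, complete $K_0$ by zeros to an $n\times n$ matrix and apply Theorem~\ref{thm:quasi} with $r_i=2^i$ and $m=p=2$. For the second, apply Theorem~\ref{thm:fixed} with $\lambda_i(v)=1/i+v$, $\mu_i=\sqrt2+i$, and $\kappa=\frac12$. By Lemma~\ref{lem:basic}(c), the resulting boundary matrix has $\rho_0<1$. The last assertion is proved in \cite{CBN}.
\end{proof}

We end with a network version of the sector-bounded set-valued dampers of \cite{CMM}.

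\begin{example}
Join $q\geq2$ strings of equal impedance at one vertex, with continuity and Kirchhoff conditions. At each outer end, let the velocity and the force belong to the sector $\{(v,\beta v)\mid v\in\R,\ \alpha\leq\beta\leq1/\alpha\}$, where $0<\alpha<1$. The reflection coefficients fill the interval $[-\kappa,\kappa]$, with $\kappa=(1-\alpha)/(1+\alpha)$. In Riemann invariants we obtain \eqref{eq:lin} with $n=2q$ and
\[
\K=\left\{\begin{pmatrix}0&\Theta\\D&0\end{pmatrix}\;\middle|\;D\text{ diagonal},\ |D_{ii}|\leq\kappa\right\},\qquad\Theta=\frac2q\mathbf 1\mathbf 1^{\mathsf T}-\Id.
\]
For $\Delta=\diag(\Delta_1,\Delta_2)$, the maximum in \eqref{eq:rho} is the larger of $\|\Delta_1\Theta\Delta_2^{-1}\|_p$ and $\kappa\|\Delta_2\Delta_1^{-1}\|_p$. Their product is at least $\kappa\rho_p(\Theta)$, and taking $\Delta_2$ proportional to $\Delta_1$ shows that $\rho_p(\K)^2=\kappa\rho_p(\Theta)$.

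The matrix $\Theta$ is orthogonal, so $\rho_2(\Theta)=1$. The absolute values in each of its rows sum to $3-4/q$, so $\rho_\infty(\Theta)=3-4/q$. By Theorem~\ref{thm:lin}, exponential stability in $L^2$ always survives small variations of the characteristic speeds. In $L^\infty$, it survives them if and only if $\kappa(3-4/q)<1$. For three strings, this means $\alpha>\frac14$.
\end{example}

\appendix

\section{Technical lemmas}

The first lemma is an elementary case of the semi-global existence theory for small classical solutions.

\begin{lemma}\label{lem:exist}
Given $K$, $r\in(\N^*)^n$, $T\in\N^*$, and $\Gamma\geq1$, there is $\delta>0$ with the following property. Let $L_i$ be smooth on $[-\frac1{2\Gamma},\frac1{2\Gamma}]$, with $L_i(0)=r_i$ and $|L_i'|\leq\Gamma$. Let the history of $\xi_i$ belong to $C_c^\infty(-r_i,0)$, let $w$ be smooth on $[0,T]$ and vanish near $0$, and assume that these data have $C^1$ norm at most $\delta$.

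Then \eqref{eq:state} has a smooth solution on $(-\infty,T]$ with $\|\xi\|_{C^1}\leq\frac1{2\Gamma}$. The formula
\[
u_i\bigl(\tau+xL_i(\xi_i(\tau)),x\bigr)=\xi_i(\tau)
\]
defines a smooth solution on $[0,T]\times[0,1]$ of $\partial_tu_i+L_i(u_i)^{-1}\partial_xu_i=0$, with $u(t,0)=Ku(t,1)+w(t)$ and $u(0,\cdot)\in C_c^\infty(0,1)$. For fixed $L_i$ and $m\geq1$, the initial condition tends to zero in $C^m$ when the history does.
\end{lemma}

\begin{proof}
Suppose that $\|\xi\|_{C^1}\leq\frac1{2\Gamma}$ on $(-\infty,t]$. Then $L_i(\xi_i)\geq\frac12$, and for each $x\in[0,1]$ the map $\tau\mapsto\tau+xL_i(\xi_i(\tau))$ has derivative at least $\frac12$. Hence $y$ is defined and smooth on $(-\infty,t+\frac12]$, with $C^1$ norm at most twice that of $\xi$. It vanishes near $0$, because $\xi_i$ vanishes up to a time larger than $-r_i$.

The formula $\xi=Ky+w$ therefore extends $\xi$ smoothly up to time $t+\frac12$. A bound $M\geq\delta$ for its $C^1$ norm is replaced by $(2\|K\|_\infty+1)M$. If $\delta$ is small, this step can be repeated $2T$ times.

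The function $u_i$ is smooth, and it is constant on segments whose speed is $1/L_i(u_i)$, so it solves the equation. Finally, $u_i(0,\cdot)$ is the composition of the history with the inverse of the diffeomorphism $\tau\mapsto-\tau/L_i(\xi_i(\tau))$ from $[-r_i,0]$ onto $[0,1]$. This gives the remaining assertions.
\end{proof}

The second lemma provides the clock used in Theorem~\ref{thm:quasi}.

\begin{lemma}\label{lem:labels}
Let $K$ be irreducible and nonzero, and let $r\in(\N^*)^n$ have distinct subset sums and satisfy \eqref{eq:noper}. For every $T\in\N^*$, the recursion $\alpha_i(k)=\sum_lK_{il}\,\alpha_l(k-r_l)$, $k\geq0$, has a real solution such that, for each $i$, the numbers $\alpha_i(k)$, $-r_i\leq k<T$, are nonzero and pairwise distinct.
\end{lemma}

\begin{proof}
Put $y_i(k)=\alpha_i(k-r_i)$ for $k\geq0$. The solutions form a finite-dimensional vector space, parametrized by the values $y_i(k)$ with $0\leq k<r_i$, and this space is invariant under the time shift. It suffices to prove that, for each $i$, the linear forms $y\mapsto y_i(k)$ are nonzero and pairwise distinct, since we can then avoid finitely many hyperplanes. If this fails for some $i$, shift invariance shows that the sequence $y_i$ is eventually periodic for every solution.

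Consider the solution with $y_i(0)=1$ and all other initial values zero. By Cramer's rule,
\[
\sum_{k\geq0}y_i(k)\zeta^k=\frac{\mathcal P_i(\zeta)}{\mathcal P(\zeta)},\qquad
\mathcal P(\zeta)=\det\bigl(\Id-\diag(\zeta^{r_l})K\bigr)=\sum_J(-1)^{|J|}\det(K_J)\,\zeta^{\sum_{l\in J}r_l}.
\]
Here $K_J$ is the principal submatrix indexed by $J$, and $\mathcal P_i$ is the same sum restricted to the sets $J\not\ni i$. Eventual periodicity forces all poles of this fraction to lie on the unit circle, where $\mathcal P$ does not vanish by \eqref{eq:noper}. So $\mathcal P$ divides $\mathcal P_i$.

The exponents in the sum are distinct, hence $\deg\mathcal P_i\leq\deg\mathcal P$. Both polynomials equal $1$ at $0$, so they are equal. It follows that $\det K_J=0$ for every $J\ni i$.

However, $i$ lies on a cycle in the directed graph of the nonzero entries of $K$. Let $J$ be the vertex set of a shortest cycle through $i$. In a nonzero term of the expansion of $\det K_J$, the cycle of the permutation which contains $i$ must, by minimality, visit all of $J$. Minimality also excludes every edge which skips forward along the chosen cycle, so it visits $J$ in the same order. Thus the expansion has exactly one nonzero term, and $\det K_J\neq0$, a contradiction.
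\end{proof}

\end{document}
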